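\documentclass{amsart}
\usepackage{amssymb}

\def\br{\mathbb{R}}
\def\bc{\mathbb{C}}
\def\h{\mathcal{H}}
\def\k{\mathcal{K}}
\def\p{\mathcal{P}}
\def\cj{\mathcal{J}}
\def\cu{\mathcal{U}}
\def\cv{\mathcal{V}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\bh}{{\rm B}(\mathcal{H})}
\newcommand{\bk}{{\rm B}(\mathcal{K})}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{co}[theorem]{Corollary}
\newtheorem{pr}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sums of two operators similar to positive operators]{Sums of two operators similar to
positive operators and eigenvalues of L\"uders operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all operators on a separable Hilbert space that are sums of two operators similar
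to positive ones. Every compact perturbation of a positive scalar is such a sum. A compact
operator is such a sum if and only if the partial sums of its eigenvalues agree, up to an explicit
error, with those of a positive sequence comparable to its singular values. This solves a problem
of Magajna. As an application, for each $p>2$ a L\"uders operator of length two can have a negative
eigenvalue with an eigenvector in the Schatten class ${\rm C}^p$, which answers two questions of
Shulman and Turowska.
\end{abstract}

\maketitle

\section{Introduction}

A L\"uders operator of length $n$ is a map on $\bh$ of the form
$$\Phi(X)=\sum_{j=1}^nA_jXA_j,\qquad A_j\geq0.$$
It acts as a positive operator on the Hilbert--Schmidt class, but Magajna \cite{M} discovered that
on $\bh$ it can have any complex eigenvalue if $n\geq3$. His examples come from sums of products of
positive operators. Such products are supplied by the class $\p$ of operators similar to positive
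operators, because
\begin{equation}\label{prod}SPS^{-1}=(SS^*)\,(S^{-*}PS^{-1}),\qquad S^{-*}:=(S^{-1})^*.\end{equation}

The main results of \cite{M} are that every operator is in $\p+\p+\p$, and that every operator
not of the form $\lambda+K$, with $\lambda\in\bc$ and $K$ compact, is in $\p+\p$
\cite[Theorems 2.3 and 2.6]{M}. It is also shown there that $\lambda+K$ is not a sum of two products
of positive operators if $\lambda\notin\br^+:=[0,\infty)$, and that a nonzero trace class operator in
$\p+\p$ has positive trace \cite[Proposition 2.7]{M}. This leaves undecided the operators $\lambda+K$
with $\lambda\geq0$, and the case $\lambda=0$ is posed in \cite{M} as a problem. Later Shulman and
Turowska \cite{ST} solved another problem of that paper, on coefficients that commute on one side,
and single products of two positive operators were studied in \cite{CDMM}. We know of no later
result on $\p+\p$.

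Our goal is to describe $\p+\p$ completely. In the next section we show that $\lambda+K\in\p+\p$
for all $\lambda>0$ and all compact $K$. In Section 3 we prove that a compact operator with
eigenvalues $\lambda_k$ and singular values $s_k$ is in $\p+\p$ if and only if there are numbers
$p_k$ and $\delta>0$ such that $\delta s_k\leq p_k\leq s_k/\delta$ and
\begin{equation}\label{main}
\sum_{|\lambda_k|>t}\lambda_k-\sum_{s_k>t}p_k=O\Big(t\sum_k\log^+\frac{4s_k}{t}\Big)\qquad(t\to0).
\end{equation}
For example, if $s_k=k^{-\alpha}$, this always holds for $\alpha<1$, while for $\alpha>1$ it holds
exactly when the trace is positive. For general trace class operators a positive trace is not enough.

Condition (\ref{main}) resembles the descriptions of sums of commutators in operator ideals due to
Dykema, Figiel, Weiss and Wodzicki \cite{DFWW} and Kalton \cite{K}. From that theory we borrow the
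estimates for truncated traces and the idea of exchanging traces between dyadic blocks. We also use
Friedrichs' perturbation method \cite{Fr}, and the familiar splitting of a matrix with a prescribed
diagonal (see \cite{Fi}) into two triangular matrices. Most of the work lies in making this splitting
with bounded similarities at infinitely many scales at once.

In the last section we show that length two already allows a L\"uders operator to have any
eigenvalue. We then use the result on compact operators to answer the questions of
\cite[Section 4]{ST} about L\"uders operators on the compact operators and on the Schatten classes
${\rm C}^p$.

Throughout, $\h$ and $\k$ are separable infinite dimensional complex Hilbert spaces, and positive
operators need not be invertible. We write $a\lesssim b$ or $a=O(b)$ if $|a|\leq Cb$, where $C$ may
depend on the given operators but not on the running parameters. Results of \cite{M} are numbered as
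in its arXiv version.

\section{Compact perturbations of positive scalars}

Let $S$ be the unilateral shift on $\k\oplus\k\oplus\cdots$, with summands numbered from $0$. Put
$E=1-SS^*$ and $J=S+S^*$. Each element of $\bk$ acts diagonally on this space and commutes with $S$
and $S^*$. For a matrix $R=[R_{ij}]$ over $\bk$ let
$$\|R\|_*=\sum_{i,j}(i+1)\|R_{ij}\|,\qquad
\|R\|_\circ=\max\Big\{\sup_i\sum_j\|R_{ij}\|,\ \sup_j\sum_i\|R_{ij}\|\Big\}.$$
Then $\|R\|\leq\|R\|_\circ$ and $\|RW\|_*\leq\|R\|_*\|W\|_\circ$. The first lemma is a discrete
form of Friedrichs' method.

\begin{lemma}\label{fried}If $\|R\|_*\leq1/3$, then $J+R$ is similar to $J$.\end{lemma}

\begin{proof}
Let $U_i=\sum_{a+b=i}S^aS^{*b}$. Since $U_0=1$, $U_1=J$ and $JU_i=U_{i+1}+U_{i-1}$, each $U_i$
commutes with $J$. Moreover $U_iE=S^iE$ and $\|U_i\|_\circ\leq i+1$. Thus
$$\Gamma(R):=\sum_{i,j}U_iR_{ij}S^{*(j+1)}$$
satisfies $\|\Gamma(R)\|_\circ\leq\|R\|_*$. From $S^{*(j+1)}J-JS^{*(j+1)}=ES^{*j}$ we get
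$$\Gamma(R)J-J\Gamma(R)=\sum_{i,j}S^iR_{ij}ES^{*j}=R.$$
The map $W\mapsto1+\Gamma(RW)$ is a contraction with constant $1/3$ for the norm $\|\cdot\|_\circ$.
Its fixed point $W$ satisfies $\|W-1\|\leq1/2$ and $WJ-JW=RW$. Hence $J+R=WJW^{-1}$.
\end{proof}

\begin{theorem}\label{scalar}Every compact operator $K\in\bh$ is a difference of two operators
similar to $J$. Consequently $\lambda+K\in\p+\p$ for every $\lambda>0$.\end{theorem}

\begin{proof}
Let $\varepsilon>0$. Choose an orthonormal family $(h_{i,m})_{i,m\geq1}$, spanning a subspace of
infinite codimension, such that $\|Kh_{i,m}\|+\|K^*h_{i,m}\|\leq\varepsilon4^{-i}2^{-m}$. Identify
$\h$ with $\k\oplus\k\oplus\cdots$ so that for $i\geq1$ the $i$-th summand is spanned by the $h_{i,m}$.
Then $\|K_{ij}\|\leq\varepsilon4^{-\max(i,j)}$ unless $i=j=0$. So
$$K=CE+K',\qquad\mbox{where}\ C\in\bk,\quad\|C\|\leq\|K\|,\quad\|K'\|_*\lesssim\varepsilon.$$
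Put
$$W=\exp(-CS),\qquad Z=\sum_{m\geq0}\frac{(-CS)^m}{(m+1)!},\qquad V=1+(Z-1)E.$$
Since $S^mS^*-S^*S^m=-S^{m-1}E$ and $ES=0$, we have $WJW^{-1}=J+ZCE$. Since $E(Z-1)=0$, we have
$V^{-1}=1-(Z-1)E$ and $V^{-1}(ZCE)V=CE$. With $G=V^{-1}W$ it follows that
$GJG^{-1}-V^{-1}JV=CE$, and so
\begin{equation}\label{diff}K=G(J+G^{-1}K'G)G^{-1}-V^{-1}JV.\end{equation}
The matrices $G$ and $G^{-1}$ are lower triangular, and their $(l,i)$ entries have norms at most
$c\,2^{i-l}$, where $c$ depends only on $\|K\|$. Therefore
$\|G^{-1}K'G\|_*\lesssim\|K'\|_*\lesssim\varepsilon$. For small $\varepsilon$ the first assertion
follows from (\ref{diff}) and Lemma \ref{fried}.

Now write $4K/\lambda=J_1-J_2$ with $J_1,J_2$ similar to $J$. Then
$\lambda+K=\frac\lambda4(2+J_1)+\frac\lambda4(2-J_2)$, and $2\pm J\geq0$.
\end{proof}

\section{Sums of compact operators similar to positive operators}

In this section $T=\sum_ks_k\inner{\cdot}{\eta_k}\xi_k$ is the Schmidt expansion of a compact
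operator, with $s_1\geq s_2\geq\cdots>0$. Its nonzero eigenvalues, repeated according to algebraic
multiplicity, are denoted by $\lambda_k$. For $t>0$ let $T_t$ be the part of the expansion with
$s_k>t$, and put
$$\tau(t)=\tr T_t,\qquad n(t)=\rank T_t,\qquad
L(t)=\sum_{i\geq0}n(2^it)=\sum_{s_k>t}\lceil\log_2(s_k/t)\rceil.$$
We call a sequence $(p_k)$ \emph{comparable} if $\delta s_k\leq p_k\leq s_k/\delta$ for some
$\delta>0$, and then write $\pi(t)=\sum_{s_k>t}p_k$. We shall see that (\ref{main}) is equivalent to
\begin{equation}\label{cond}\tau(t)-\pi(t)=O(tL(t))\qquad(t\to0).\end{equation}
Truncated traces will be compared by means of the elementary inequality
\begin{equation}\label{trace}
|\tr F_1-\tr F_2|\leq(\rank F_1+\rank F_2)(\|T-F_1\|+\|T-F_2\|),
\end{equation}
valid for any $T$ and any finite rank $F_1,F_2$. The first lemma is a variant of
\cite[Theorem 2.7]{K}.

\begin{lemma}\label{eig}We have $\sum_{|\lambda_k|>2t}\lambda_k=\tau(t)+O(tL(t))$. For a comparable
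sequence $(p_k)$, conditions (\ref{main}) and (\ref{cond}) are equivalent.\end{lemma}

\begin{proof}
Let $R=T-T_t$ and $f(z)=\det\big(1-z(1-zR)^{-1}T_t\big)$ for $|z|<1/t$. The zeros of this
perturbation determinant, with multiplicities, are the numbers $z_k=1/\lambda_k$ with
$|\lambda_k|>t$ \cite[Chapter IV]{GK}. Also $f(0)=1$ and $f'(0)=-\tau(t)$. For $|z|\leq3/(4t)$,
$$\log|f(z)|\leq\sum_{s_k>t}\log(1+3s_k/t)\lesssim L(t).$$
Put $\rho=1/(2t)$. By Jensen's formula $f$ has $O(L(t))$ zeros in $|z|\leq\rho$, and the mean of
$\log|f|$ on $|z|=\rho$ is nonnegative. Hence the mean of $\big|\log|f|\big|$ on this circle is
$O(L(t))$. The Poisson--Jensen formula, differentiated at $0$, reads
$$f'(0)=\frac1{\pi\rho}\int_0^{2\pi}e^{-i\theta}\log|f(\rho e^{i\theta})|\,d\theta
-\sum_{|z_k|<\rho}\Big(\frac1{z_k}-\frac{\overline{z_k}}{\rho^2}\Big),$$
which gives the first assertion.

For the second, note that $\sum_k\log_2^+(s_k/t)\leq L(t)\leq\sum_k\log_2^+(2s_k/t)$, and that $\tau$
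and $\pi$ vary by $O(t\,n(t))$ on $[t,4t]$. Thus (\ref{cond}) at $t/2$ gives (\ref{main}) at $t$, and
(\ref{main}) at $4t$ gives (\ref{cond}) at $t$.
\end{proof}

We prove necessity first. The argument starts with a low rank approximation to the solution of a
Sylvester equation, of a kind familiar in numerical analysis \cite{BT}.

\begin{lemma}\label{nec}Suppose that $T=S_1AS_1^{-1}+S_2BS_2^{-1}$ with $A,B\geq0$. Then $A$ and $B$
are compact, and for some $c>0$ the number of eigenvalues of $A\oplus B$ greater than $u$ is
$O(L(cu))$. Moreover, (\ref{cond}) holds for some comparable sequence.\end{lemma}

\begin{proof}
The essential spectra of $A$ and $-B$ coincide, so $A$ and $B$ are compact (as observed in
\cite{M}). With $S=S_1^{-1}S_2$ and $G=S_1^{-1}TS_2$ we have $AS+SB=G$. Let $Q$ be the spectral
projection of $B$ for $(u,2u]$, and put $a=A+3u/2$, $b=(B-3u/2)Q$. Then $aSQ+SQb=GQ$, and iteration
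gives
$$SQ=\sum_{i=0}^{m-1}(-1)^ia^{-i-1}GQb^i+(-1)^ma^{-m}SQb^m.$$
Here $\|a^{-1}\|\leq2/(3u)$ and $\|b\|\leq u/2$. If we replace $G$ by $S_1^{-1}T_{cu}S_2$, we see that
$SQ$ is within $c\|S_1^{-1}\|\|S_2\|+3^{-m}\|S\|$ of an operator of rank at most $m\,n(cu)$. Fix $c$ and
$m$ so that this distance is less than $\|S^{-1}\|^{-1}$. Then $\rank Q\leq m\,n(cu)$. The same
argument applies to $A$. So for a suitable $c$ the decreasing sequence $(q_k)$ of eigenvalues of
$A\oplus B$ satisfies
\begin{equation}\label{count}
\#\{k:u<q_k\leq2u\}\lesssim n(cu),\qquad\mbox{hence}\qquad\#\{k:q_k>u\}\lesssim L(cu).
\end{equation}

Truncating $A$ and $B$ at $t/c$ yields an operator of rank $O(L(t))$ at distance $O(t)$ from $T$. By
(\ref{trace}),
$$\tau(t)=\sum_{q_k>t/c}q_k+O(tL(t)).$$
Since $T$ factors through $A\oplus B$, there is $\delta>0$ with $q_k\geq\delta s_k$ for all $k$ (we put
$s_k=0$ for $k>\rank T$). There are $O(L(t))$ indices for which exactly one of the inequalities
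$q_k>t/c$ and $s_k>t$ holds, and each of them has $s_k\lesssim t$. Hence
\begin{equation}\label{mt}\tau(t)=\delta\sum_{s_k>t}s_k+m(t)+O(tL(t)),\qquad
m(t):=\sum_{q_k>t/c}(q_k-\delta s_k).\end{equation}
For $j\in\mathbb Z$ put $n_j=n(2^{-j})$ and $\mu_j=m(2^{-j})-m(2^{1-j})$. By (\ref{count}),
$0\leq\mu_j\lesssim2^{-j}n_j$. Therefore
$$p_k:=\delta s_k+\sum_{j:\,2^{-j}<s_k}\mu_j/n_j$$
is a comparable sequence, and
$$\sum_{k\leq n_l}(p_k-\delta s_k)=\sum_{j\leq l}\mu_j+n_l\sum_{j>l}\mu_j/n_j=m(2^{-l})+O(2^{-l}n_l).$$
With (\ref{mt}) this proves (\ref{cond}) for $t=2^{-l}$. The general case follows, since $\tau$ and
$\pi$ vary by $O(t\,n(t))$ on $[t,2t]$ and $L$ is nonincreasing.
\end{proof}

The converse needs two lemmas on similarities. The first makes two given sequences biorthogonal by a
correction on which a given compact operator almost vanishes.

\begin{lemma}\label{bi}Let $X,Y:\ell^2\to\h$ have norms at most $3$, let $K\in\bh$ be compact and let
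$\varepsilon_i>0$. There exist $\tilde X,\tilde Y:\ell^2\to\h$, with norms bounded by an absolute
constant, such that $\tilde Y^*\tilde X=1$ and, for the standard basis $(e_i)$,
$$\|K(\tilde X-X)e_i\|\leq\varepsilon_i,\qquad\|K(\tilde Y-Y)e_i\|\leq\varepsilon_i.$$
\end{lemma}

\begin{proof}
We may assume that $(\varepsilon_i)$ decreases. Choose an increasing function $\varphi$, with
$\varphi(l)>l$, so that the part $G_2$ of the matrix $Y^*X$ in the positions $(l,i)$ with
$i\geq\varphi(l)$ has Hilbert--Schmidt norm at most $1$. Put $G_1=Y^*X-G_2$. Let $\theta>0$. Since $K$
is compact, we can choose inductively orthonormal vectors $u_1,v_1,u_2,v_2,\ldots$ such that $u_i$
and $v_i$ are orthogonal to $Xe_m$ and $Ye_m$ for $m\leq i$, and
$$\|Ku_i\|+\|Kv_i\|\leq\theta2^{-i}\varepsilon_{\varphi(i)}.$$
Define $Ue_i=6u_i$ and $Ve_i=6v_i$. Then $Y^*U$ and $Y^*V$ are lower triangular, $U^*X$ and $V^*X$
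are upper triangular, and all four have norms at most $18$. Set
$$\alpha=(36+Y^*V)^{-1}(1-G_1-Y^*U),\qquad\beta=-(G_2+V^*X)(36+U^*X)^{-1},$$
$$\tilde X=X+U+V\alpha,\qquad\tilde Y=Y+V+U\beta^*.$$
These operators are bounded by absolute constants. Since $V^*U=0$,
$$\tilde Y^*\tilde X=Y^*X+Y^*U+V^*X+(36+Y^*V)\alpha+\beta(36+U^*X)=1.$$
The entry $\alpha_{li}$ vanishes unless $i<\varphi(l)$, because this property of matrices is preserved
under left multiplication by lower triangular matrices. Also $\beta$ is upper triangular. So
$(\tilde X-X)e_i$ involves only $u_i$ and the $v_l$ with $\varphi(l)>i$, while $(\tilde Y-Y)e_i$
involves only $v_i$ and the $u_l$ with $l\geq i$. The images of both vectors under $K$ thus have norms
$O(\theta\varepsilon_i)$, and it suffices to take $\theta$ small.
\end{proof}

The second lemma is finite dimensional, with constants independent of the dimension. Its last step
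is the usual partial sum argument for traceless hermitian matrices (compare \cite{FH}).

\begin{lemma}\label{loc}Let $Z$ be an operator with trace $0$ on a Hilbert space $\cv$ of dimension
$d$. Let $P_0$ be the projection onto a subspace $\cv_0$ of dimension $r$, where $4r\leq d\leq16r$, and
suppose that $\|(1-P_0)Zv\|\geq\|v\|/2$ for $v\in\cv_0$. Then there are an invertible $R$, with
$\|R^{\pm1}\|\leq C(1+\|Z\|)^3$ for an absolute constant $C$, and an orthogonal decomposition of $\cv$
into at most $20$ subspaces, such that all diagonal blocks of $R^{-1}ZR$ are $0$.\end{lemma}

\begin{proof}
Write $\cv_0^\perp=\cv_1\oplus\cdots\oplus\cv_m$, where $m\leq15$ and $\dim\cv_i\leq r$, with equality
for $i\leq3$. Choose coisometries $U_i:\cv_0\to\cv_i$. The column $U=(U_i):\cv_0\to\cv_0^\perp$ has norm
at most $4$ and is bounded below by $1$. So there is an invertible $R_1$ on $\cv_0^\perp$ with
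$R_1(1-P_0)Z|\cv_0=U$, $\|R_1\|\leq8$ and $\|R_1^{-1}\|\leq1+\|Z\|$. After conjugating $Z$ by
$1\oplus R_1$ we may assume that $Z_{i0}=U_i$ for $i\geq1$. The new $Z$ has norm at most
$8(1+\|Z\|)^2$ in terms of the old one.

Given operators $W_i$ on $\cv_i$, let $Y:\cv_0^\perp\to\cv_0$ be the row with entries
$U_i^*(Z_{ii}-W_i)$, extended by $0$ on $\cv_0$. Then $Y^2=0$, and the diagonal blocks of
$(1+Y)Z(1-Y)$ are
$$\Theta-\sum_{i\geq1}U_i^*W_iU_i,\ \ W_1,\ \ldots,\ W_m,\qquad\mbox{where}\quad
\Theta=Z_{00}+\sum_{i\geq1}U_i^*Z_{ii}U_i.$$
Note that $\tr\Theta=0$. It suffices to write $\Theta=\Theta_0+\cdots+\Theta_3$, where
$\|\Theta_i\|\leq\|\Theta\|$ and each $\Theta_i$ has zero diagonal blocks with respect to some
orthogonal decomposition of $\cv_0$ into two subspaces. For then we can take $W_i=U_i\Theta_iU_i^*$
for $i=1,2,3$ and $W_i=0$ for $i>3$.

Let $H$ be the real or the imaginary part of $\Theta$. Order an orthonormal eigenbasis $(f_i)$ of $H$
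so that the partial sums $y_i$ of the eigenvalues satisfy $|y_i|\leq\|H\|$. Then
$H=\sum_{i<r}y_i(f_if_i^*-f_{i+1}f_{i+1}^*)$. The sum over odd $i$ and the sum over even $i$ both have
the required form, as we see by passing to the vectors $f_i\pm f_{i+1}$.
\end{proof}

For the next two lemmas assume that $T$ has infinite rank, that $\|T\|=2$, and that (\ref{cond}) holds
for a comparable sequence. Since $L(t)\geq1$ for $t\leq1$, the estimate (\ref{cond}) then holds on all
of $(0,1]$. Put $j_{-1}=-1$, $j_0=0$ and $\nu_e=n(2^{-j_e})$, where for $e\geq0$ we let $j_{e+1}$ be the
least integer $j$ with $n(2^{-j})\geq2\nu_e$. Thus $\nu_{-1}=0$ and $\nu_e\geq2^e$ for $e\geq0$.

Let $M$ be a positive integer, to be chosen at the very end. \emph{The implied constants below do not
depend on $M$.} The elements of
$$\cj=\{j_e+iM:\ e,i\geq0,\ j_e+iM<j_{e+1}\}$$
are called \emph{levels}. A level is \emph{principal} if $i=0$ and \emph{auxiliary} otherwise. For a
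level $j$ with $j_e\leq j<j_{e+1}$ put
$$j^-=j_{e-1},\qquad I_j=\{k:\nu_{e-1}<k\leq\nu_e\},\qquad r_j=\#I_j,$$
and let $j^+$ be the next level after $j$. Then $j^+\leq j+M$ and
\begin{equation}\label{lev}
r_j\leq n(2^{-j})\leq n(2^{1-j^+})<2\nu_e\leq4r_j,\qquad2^{-j}<s_k\leq2^{-j^-}\ \ (k\in I_j).
\end{equation}
For levels $i\leq j$ let $\gamma(i,j)=\gamma(j,i)=\min\{1,2^{(i-j^-)/2}\}$.

\begin{lemma}\label{form}There is a constant $C$, independent of $M$, such that $T$ is similar to an
operator matrix $[T_{ab}]$ on an orthogonal sum of finite dimensional spaces, with the following
properties. Each index $a$ has a level $j(a)$, and at most $20$ indices have the same level. Each
$T_{aa}$ is a scalar $z_a$ with $C^{-1}2^{-j(a)}\leq z_a\leq C2^{-j(a)}$. Finally,
\begin{equation}\label{off}\|T_{ab}\|\leq CM^C\,2^{-(j(a)+j(b))/2}\,\gamma(j(a),j(b)).\end{equation}
\end{lemma}

\begin{proof}
Call an invertible operator $S:\bigoplus_{j\in\cj}\h_j\to\h$ \emph{$\kappa$-adapted} if
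$\|S^{\pm1}\|\leq\kappa$ and, for all unit vectors $x\in\h_j$,
\begin{equation}\label{ad}\begin{aligned}
\||T|^{1/2}Sx\|,\ \||T^*|^{1/2}S^{-*}x\|&\leq\kappa2^{-j/2},\\
\|TSx\|,\ \|T^*S^{-*}x\|&\leq\kappa2^{-(j+j^-)/2}.\end{aligned}\end{equation}
Summing geometric series shows that (\ref{ad}) then holds, with $O(\kappa)$ in place of $\kappa$, for
all unit vectors in $\bigoplus_{i\geq j}\h_i$. If $R=\bigoplus R_j$ is invertible, then $SR$ is
$\kappa\max(\|R\|,\|R^{-1}\|)$-adapted. Write $T=|T^*|^{1/2}W|T|^{1/2}$, where $W$ is the partial
isometry from the polar decomposition. Since $T':=S^{-1}TS$ satisfies
$\inner{T'x}{y}=\inner{TSx}{S^{-*}y}$, the two lines of (\ref{ad}) together give
\begin{equation}\label{blocks}\|T'_{ij}\|\leq\kappa^22^{-(i+j)/2}\gamma(i,j).\end{equation}
We construct an adapted $S$ and then modify it, always writing $T'$ for the current $S^{-1}TS$.

\smallskip
\emph{Step 1: invertible off-diagonal blocks.} Let $\cu=\bigoplus_{j\in\cj}\bigoplus_{\alpha=1}^4
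\cu_j^\alpha$, where each $\cu_j^\alpha$ is a copy of $\ell^2(I_j)$. Let $X,Y:\cu\to\h$ send the $k$-th
basis vector of $\cu_j^\alpha$ to
$$(2^{-j}/s_k)^{1/2}\eta_k\qquad\mbox{and}\qquad(2^{-j}/s_k)^{1/2}\xi_k,$$
respectively. By (\ref{lev}), $\|X\|^2,\|Y\|^2\leq8$. Apply Lemma \ref{bi} with
$K=(|T|+|T^*|)^{1/2}$ and with tolerances so small that $K(\tilde X-X)$ and $K(\tilde Y-Y)$ have norms
at most $2^{-j}/100$ on each $\cu_j^\alpha$. Put $\mathcal N=\ker\tilde Y^*$ and define
$S:\cu\oplus\mathcal N\to\h$ by $S(u\oplus v)=\tilde Xu+v$. Its inverse is
$h\mapsto\tilde Y^*h\oplus(h-\tilde X\tilde Y^*h)$. Thus $\|S^{\pm1}\|\lesssim1$, and on $\cu$ we have
$S=\tilde X$ and $S^{-*}=\tilde Y$.

Let $(v_e)_{e\geq0}$ be dense in $\mathcal N$. Let $\mathcal M_{-1}=0$, and let $\mathcal M_e$ be spanned
by $v_0,\ldots,v_e$ and the $\mathcal N$-components of $S^*\eta_k$ and $S^{-1}\xi_k$ for
$k\leq2\nu_e$. Then $\dim\mathcal M_e\leq5\nu_e$. Let $\h_j$ be $\bigoplus_\alpha\cu_j^\alpha$, with the
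additional summand $\mathcal M_e\ominus\mathcal M_{e-1}$ if $j=j_e$. Then
$4r_j\leq\dim\h_j\leq14r_j$.

With this decomposition $S$ is $O(1)$-adapted. On $\cu_j^\alpha$ this follows from (\ref{lev}) and the
choice of tolerances. If $x\in\mathcal M_e\ominus\mathcal M_{e-1}$, then $Sx\perp\eta_k$ and
$S^{-*}x\perp\xi_k$ for $k\leq2\nu_{e-1}$, and all the other singular values are at most $2^{1-j_e}$.
This gives (\ref{ad}) for $x$.

The block of $Y^*TX$ from $\cu_j^\beta$ to $\cu_j^\alpha$ is $2^{-j}$ times the identity of
$\ell^2(I_j)$. Using $T=|T^*|^{1/2}W|T|^{1/2}$ and the tolerances again, we find that the corresponding
block $T_j^{\alpha\beta}$ of $T'$ satisfies
\begin{equation}\label{corner}\|T_j^{\alpha\beta}-2^{-j}\|\leq2^{-j-1}.\end{equation}

\smallskip
\emph{Step 2: the traces of the levels.} Put $N_j=\sum_{i\leq j}r_i$; here and below such sums run over
levels. Fix a level $j$, let $t=2^{1-j^+}$, and let $Q$ be the projection onto $\bigoplus_{i>j}\h_i$.
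The operators $T'-QT'Q$ and $S^{-1}T_tS$ have ranks $O(N_j)$ and are at distance $O(t)$ from $T'$. Also
$L(t)\leq4MN_j$ by (\ref{lev}). So (\ref{trace}) and (\ref{cond}) give
\begin{equation}\label{flux0}\sum_{i\leq j}\tr T'_{ii}=\pi(2^{1-j^+})+O(M2^{-j^+}N_j).\end{equation}
Let $\delta>0$ satisfy $p_k\geq\delta s_k$, and define numbers $\mu_j$ $(j\in\cj)$ by
$$\sum_{i\leq j}\mu_i=\sum_{s_k>2^{1-j^+}}(p_k-\delta2^{-j^+}).$$
Explicitly,
$$\mu_j=\sum_{s_k>2^{1-j}}\delta(2^{-j}-2^{-j^+})+\sum_{2^{1-j^+}<s_k\leq2^{1-j}}(p_k-\delta2^{-j^+}).$$
All terms here are positive and $O(2^{-j})$, and those with $s_k>2^{-j}$ are at least
$\delta2^{-j-1}$. Hence $2^{-j}r_j\lesssim\mu_j\lesssim2^{-j}r_j$. By (\ref{blocks}) and (\ref{flux0}),
the errors $\sigma_j:=\tr T'_{jj}-\mu_j$ satisfy
\begin{equation}\label{flux}
\sigma_j=O(2^{-j}r_j),\qquad\sum_{i\leq j}\sigma_i=O(M2^{-j^+}N_j).
\end{equation}

\smallskip
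\emph{Step 3: removing the errors.} List the basis vectors of all the spaces $\cu_j^1$ as
$f_1,f_2,\ldots$ in order of increasing level, and let $l(q)$ be the level of $f_q$. Put
$\sigma(q)=\sigma_{l(q)}/r_{l(q)}$ and $x(q)=\sigma(1)+\cdots+\sigma(q)$, with $x(0)=0$. Applying the
second estimate in (\ref{flux}) to the level preceding $l(q)$, and the first to $l(q)$ itself, we get
$x(q)=O(Mq2^{-l(q)})$. For $g\geq0$ and $q\in D_g:=\{2^g,\ldots,2^{g+1}-1\}$ set
$$w_q=\sigma(q)-2^{-g}x(2^{g+1}-1).$$
Then $w_q=O(M2^{-l(q)})$ and $\sum_{q\in D_g}w_q=-x(2^g-1)$. In particular $w_1=0$.

Let $Y_j$ be an operator on $\h_j$ that maps $\cu_j^1$ into $\cu_j^2$ and vanishes on
$\h_j\ominus\cu_j^1$. Replacing $S$ by $S\bigoplus(1+Y_j)$ changes $T_j^{11}$ into
$T_j^{11}+T_j^{12}Y_j$, and changes neither $T_j^{34}$ nor $\tr T'_{jj}$. By (\ref{corner}) we can
choose $Y_j$ of norm $O(M)$ so that afterwards $\inner{T'f_q}{f_q}=w_q$ for all $q$. The new $S$ is
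$O(M)$-adapted.

Every matrix is unitarily equivalent to one with constant diagonal \cite{Fi}. So for $g\geq1$ the span
of $\{f_q:q\in D_g\}$ has an orthonormal basis in which all diagonal entries of $T'$ equal
$-2^{-g}x(2^g-1)$. Distribute these $2^g$ basis vectors among the indices in $D_{g-1}$, two to each.
The diagonal entries of the two vectors given to an index $q$ add up to $w_q-\sigma(q)$.

Now change the orthogonal decomposition. For every $q$, adjoin the two vectors given to $q$ to
$\h_{l(q)}$, and remove $f_q$ from this space if $q\geq2$. The trace of $T'_{jj}$ changes by
$-\sum_{l(q)=j}\sigma(q)=-\sigma_j$, so it becomes $\mu_j$. The new $\h_j$ is contained in the old
$\bigoplus_{i\geq j}\h_i$, so $S$ is still $O(M)$-adapted. Moreover, the new $\h_j$ contains $\cu_j^3$
and $\cu_j^4$, and $5r_j\leq\dim\h_j\leq16r_j$.

\smallskip
\emph{Step 4: scalar diagonal blocks.} The number $\zeta_j=\mu_j/\dim\h_j$ satisfies
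$2^{-j}\lesssim\zeta_j\lesssim2^{-j}$. The operator $Z=2^j(T'_{jj}-\zeta_j)$ has trace $0$ and norm
$O(M^2)$. By (\ref{corner}) for $T_j^{34}$, Lemma \ref{loc} applies to $Z$ with $\cv_0=\cu_j^4$. It
gives $R_j$ with $\|R_j^{\pm1}\|=O(M^6)$, and a decomposition of $\h_j$ into at most $20$ subspaces in
which all diagonal blocks of $R_j^{-1}T'_{jj}R_j$ equal $\zeta_j$. The operator $S\bigoplus R_j$ is
$O(M^7)$-adapted, so (\ref{off}) follows from (\ref{blocks}).
\end{proof}

We now split this matrix into two triangular parts. The indices have to be ordered with some care, so
that both parts can be diagonalized boundedly.

\begin{lemma}\label{split}If $M$ is large enough, the matrix $[T_{ab}]$ of Lemma \ref{form} is in
$\p+\p$.\end{lemma}

\begin{proof}
Write $d_a=2^{-j(a)}$. We first choose $\alpha_a\in[z_a/3,2z_a/3]$ so that, with
$\beta_a=z_a-\alpha_a$ and some $c>0$ independent of $M$,
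\begin{equation}\label{sep}
|\alpha_a-\alpha_b|,\ |\beta_a-\beta_b|\geq c\max(d_a,d_b)\qquad(a\ne b).
\end{equation}
For small $c$ this holds automatically when $|j(a)-j(b)|$ exceeds a constant depending only on $C$.
For a given $a$ there remain $O(1)$ indices $b$, and each excludes two intervals of length $O(cd_a)$
for $\alpha_a$. So for small $c$ the $\alpha_a$ can be chosen one after another.

Put $\kappa=2+CM^C/c$ and $w(a,b)=\kappa\gamma(j(a),j(b))$. Cut $\cj$ just before each auxiliary level,
and call the resulting intervals \emph{clusters}. An index belongs to the cluster of its level. If
$i_1<i_2<\cdots$ is a cluster, then $i_2,i_3,\ldots$ are consecutive principal levels, so
$i_v^-=i_{v-1}$ for $v\geq3$. It follows that
$$\gamma(i_u,i_v)\leq2^{-(v-u-1)/2}\quad(u<v),\qquad\gamma(i,i_v)\leq2^{-(v-2)/2}\quad(i<i_1).$$
Consequently, if a cluster $\mathcal C$ contains $a$ or comes after the cluster of $a$, then
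\begin{equation}\label{k1}\sum_{b\in\mathcal C}w(a,b)\leq\kappa_1:=160\kappa.\end{equation}
Choose an integer $m=O(\log\kappa)$ with $2\kappa\sum_{h\geq1}2^{-(hm-1)/2}\leq1/2$. Number the indices
of each level by $\rho\in\{1,\ldots,20\}$, and give the $\rho$-th index of level $i_u$ the \emph{colour}
$(u\bmod m,\rho)$. Then the sum of $w(a,b)$ over all $b\ne a$ with the same cluster and colour as $a$ is
at most $1/2$. Let $\prec$ order the indices first by cluster, then by colour (in any fixed order of
the $20m$ colours), and then by level.

The \emph{weight} of a chain $a_0\prec\cdots\prec a_r$ is $\prod_iw(a_{i-1},a_i)$; it is $1$ if $r=0$.
The chains that start at a given index and keep its cluster and colour have total weight at most $2$.
Within a cluster a chain changes colour fewer than $20m$ times. So by (\ref{k1}) the chains that start
at a given index and stay in its cluster have total weight at most $\kappa_2:=(4\kappa_1)^{20m}$.

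Suppose that $a\prec b$ and that the cluster of $b$ is the $h$-th one after that of $a$, where
$h\geq0$. Summing over the sets of clusters that a chain can visit, we see that the total weight
$\Omega(a,b)$ of the chains from $a$ to $b$ is at most $\kappa_2(1+\kappa_1\kappa_2)^h$. Each auxiliary
level is at distance $M$ from the preceding level, so $h\leq|j(a)-j(b)|/M$. On the other hand,
$\log(1+\kappa_1\kappa_2)=O(\log^2(2M))$. Hence we can fix $M$ so large that
\begin{equation}\label{om}\Omega(a,b)\leq\kappa_22^{|j(a)-j(b)|/4}.\end{equation}

Let $A$ be the matrix with diagonal entries $\alpha_a$, with entries $T_{ab}$ for $a\prec b$, and with
zeros elsewhere. Let $B=[T_{ab}]-A$. Both are bounded, since $\sum_{a,b}\|T_{ab}\|<\infty$. The adjoint
$B^*$ has the same form as $A$, with $\beta_a$ in place of $\alpha_a$, and satisfies the same estimates.
So it suffices to prove that $A\in\p$.

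Let $A_N$ be the compression of $A$ to the levels not exceeding $N$, and let $\Delta$ be its diagonal.
Define triangular matrices $X,Y$ of the same size, with identity diagonal blocks, by
$$X_{ab}=\sum\frac{T_{a_0a_1}\cdots T_{a_{r-1}a_r}}{\prod_{i=0}^{r-1}(\alpha_b-\alpha_{a_i})},\qquad
Y_{ab}=\sum\frac{T_{a_0a_1}\cdots T_{a_{r-1}a_r}}{\prod_{i=1}^{r}(\alpha_a-\alpha_{a_i})}
\qquad(a\prec b).$$
The sums run over the chains $a=a_0\prec\cdots\prec a_r=b$ within these levels. Then $A_NX=X\Delta$ and
$YA_N=\Delta Y$. So $YX$ commutes with $\Delta$, and therefore $YX=1$. By (\ref{sep}), each denominator
has modulus at least $c^r\max(d_a,d_b)\prod_{0<i<r}d_{a_i}$. Together with (\ref{off}) and (\ref{om}),
this gives
$$\|X_{ab}\|,\ \|Y_{ab}\|\leq\frac{(d_ad_b)^{1/2}}{\max(d_a,d_b)}\,\Omega(a,b)
\leq\kappa_22^{-|j(a)-j(b)|/4}.$$
By the Schur test $X$ and $Y$ are bounded uniformly in $N$. Thus the positive operators
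$G_N=Y^*Y\oplus1$ are uniformly bounded above and below, and $G_N(A_N\oplus0)=Y^*\Delta Y\oplus0\geq0$.
Let $G$ be a weak limit point of $(G_N)$. It is positive and invertible, and $GA\geq0$ since
$A_N\oplus0\to A$ in norm. Hence $G^{1/2}AG^{-1/2}=G^{-1/2}(GA)G^{-1/2}\geq0$.
\end{proof}

\begin{theorem}\label{compact}A compact operator $T$ is a sum of two operators similar to positive
operators if and only if there is a comparable sequence $(p_k)$ satisfying (\ref{main}), or
equivalently (\ref{cond}).\end{theorem}

\begin{proof}
Lemmas \ref{eig} and \ref{nec} give the equivalence of the two conditions and their necessity. Assume
(\ref{cond}) and $T\ne0$. If $T$ has infinite rank, we may rescale it so that $\|T\|=2$ and apply
Lemmas \ref{form} and \ref{split}.

If $T$ has finite rank, then $tL(t)\to0$, so $\tr T=\sum p_k>0$. Thus $T=F\oplus0$, where $F$ is a finite
matrix whose diagonal may be taken constant and positive. Such a matrix is the sum of an upper and a
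lower triangular matrix, each with distinct positive diagonal entries, and both of these are in $\p$.
\end{proof}

Combining Theorems \ref{scalar} and \ref{compact} with the results of \cite{M} quoted in the
Introduction, we obtain the complete description.

\begin{theorem}\label{all}An operator $T\in\bh$ is a sum of two operators similar to positive
operators if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $T$ is not a compact perturbation of a scalar;
\item[(ii)] $T$ is a compact perturbation of a scalar $\lambda>0$;
\item[(iii)] $T$ is compact and satisfies (\ref{main}) for some comparable sequence.
\end{enumerate}
A noncompact operator is a sum of two products of two positive operators if and only if (i) or (ii)
holds.\end{theorem}

\begin{co}\label{reg}Let $T$ be a nonzero compact operator.
\begin{enumerate}
\item[(a)] If $T$ has infinite rank and $\sum_{k\leq n}s_k=O(ns_n)$, then $T\in\p+\p$.
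\item[(b)] If $\sum_{k>n}s_k=O(ns_n)$, then $T\in\p+\p$ if and only if $\tr T>0$.
\end{enumerate}\end{co}

\begin{proof}
Let $t<s_1$ and $n=n(t)$, so that $(n+1)s_{n+1}\leq2tL(t)$. In case (a) take $p_k=s_k$. Then both
$\tau(t)$ and $\pi(t)$ are $O((n+1)s_{n+1})$.

For any trace class operator, $tL(t)\to0$ by dominated convergence, so (\ref{cond}) forces
$\tr T=\sum p_k>0$. Conversely, if $\tr T>0$ in case (b), take $p_k=s_k\tr T/\sum_is_i$. Then
$\tau(t)-\pi(t)=O(\sum_{k>n}s_k)=O((n+1)s_{n+1})$.
\end{proof}

\begin{re}A trace class operator with positive trace need not be in $\p+\p$. Let
$s_k=1/(k\log^2k)$ for $k\geq2$, let $s_1>\sum_{k\geq2}s_k$, and let
$T={\rm diag}(s_1,-s_2,-s_3,\ldots)$. Condition (\ref{cond}) would force $\sum p_k=\tr T$, and then
$$\tau(t)-\pi(t)=\sum_{s_k\leq t}(p_k+s_k)\gtrsim1/\log n(t)$$
for small $t$. But $tL(t)\lesssim t\,n(t)\lesssim1/\log^2n(t)$.
\end{re}

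\begin{re}In (\ref{cond}) one cannot replace $L(t)$ by $n(ct)$, for any $c>0$. Choose positive integers
$N_r$ with $N_r/(r+N_1+\cdots+N_{r-1})\to\infty$, and put $a_0=1$, $a_r=2^{-N_r}a_{r-1}$. Let $T$ be
diagonal, with one entry $b_r=a_{r-1}-iN_ra_r$ and $N_r$ entries $(1+i)a_r$ for each $r\geq1$. Let the
$p_k$ be the real parts of the entries. Then $\tau(t)-\pi(t)=-iN_ra_r$ for $\sqrt2a_r\leq t<|b_r|$, and
this difference is $0$ for all other $t$. On that interval $tL(t)\gtrsim N_ra_r$, so $T\in\p+\p$.
However, for $0<c\leq1$ and $t=2a_r/c$ we have $t\,n(ct)=o(N_ra_r)$, while the imaginary part of
$\tau(t)-\pi(t)$ does not depend on the choice of $(p_k)$.
\end{re}

{\bf Problem.} Which compact operators are of the form $A_1B_1+A_2B_2$ with positive $A_j,B_j$? A
product of two noninvertible positive operators need not be in $\p$, so for this question Theorem
\ref{compact} gives only a sufficient condition.

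\section{On eigenvalues of L\"uders operators}

We use the following device from \cite[Proposition 3.1]{M}. If $A_j,B_j\in\bk$ are positive and
\begin{equation}\label{two}A_1XB_1+A_2XB_2=\lambda X,\qquad X\ne0,\end{equation}
then the L\"uders operator on ${\rm B}(\k\oplus\k)$ with coefficients $A_j\oplus B_j$ has the eigenvalue
$\lambda$, with the eigenvector
$$\left[\begin{array}{cc}0&X\\0&0\end{array}\right].$$
In \cite{M} this is applied with $X=1$, which requires three terms. A nonscalar $X$ saves one term,
and for this only case (i) of Theorem \ref{all}, due to Magajna, is needed.

\begin{pr}Every $\lambda\in\bc$ is an eigenvalue of a L\"uders operator of length two.\end{pr}

\begin{proof}
We may assume that $\lambda\ne0$. Let $X=1+P$, where $P$ is a projection of infinite rank and nullity.
Then $\lambda X^2$ is not a compact perturbation of a scalar, so $\lambda X^2=A_1Q_1+A_2Q_2$ with
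$A_j,Q_j\geq0$. Now (\ref{two}) holds with $B_j=X^{-1}Q_jX^{-1}$.
\end{proof}

The length two is minimal, since $X\mapsto AXA$ is a product of two commuting maps with spectra in
$\br^+$.

Shulman and Turowska \cite[Section 4]{ST} asked whether the restriction of a L\"uders operator to the
compact operators can have eigenvalues outside $\br^+$. They also asked whether its spectrum on
${\rm C}^p$ is contained in $\br^+$ for every $p\in(1,\infty)$. The answers are yes and no,
respectively.

\begin{theorem}\label{schatten}For each $p\in(2,\infty)$ there is a L\"uders operator of length two
that has the eigenvalue $-1$ with an eigenvector in ${\rm C}^p$. For each $p\in(1,\infty)$, $p\ne2$,
there is a L\"uders operator of length two whose spectrum on ${\rm C}^p$ contains $-1$.\end{theorem}

\begin{proof}
Let $2/p<\alpha<1$ and $D={\rm diag}(k^{-\alpha})$. By Corollary \ref{reg}(a), $-D\in\p+\p$. For this
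operator $L(t)\lesssim t^{-1/\alpha}$, so both summands are in ${\rm C}^{p/2}$ by Lemma \ref{nec}. By
(\ref{prod}),
$$-D=P_1Q_1+P_2Q_2,$$
where the $P_j$ are positive and invertible and the $Q_j$ are positive and in ${\rm C}^{p/2}$.
Multiplying $P_j$ and dividing $Q_j$ by a large scalar, we may assume that $A_j:=P_j-1\geq0$. The
operator $X=(D+Q_1+Q_2)^{1/2}$ is in ${\rm C}^p$ and has dense range. Since $Q_j\leq X^2$, there are
bounded $B_j\geq0$ with $Q_j=XB_jX$. Then
$$(A_1XB_1+A_2XB_2)X=A_1Q_1+A_2Q_2=-D-Q_1-Q_2=-X^2,$$
so (\ref{two}) holds with $\lambda=-1$.

The restrictions of a L\"uders operator to ${\rm C}^p$ and to ${\rm C}^{p/(p-1)}$ are adjoint to each
other under the trace pairing, so they have the same spectrum. This gives the second assertion for
$1<p<2$ as well.
\end{proof}

Both ranges of $p$ in Theorem \ref{schatten} are optimal, because a L\"uders operator is positive on the
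Hilbert space ${\rm C}^2$, which contains ${\rm C}^p$ for $p\leq2$.

\medskip
{\bf Problem.} Can a L\"uders operator have a nonreal eigenvalue with a compact eigenvector?

\end{document}
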